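# Exit times of multiaffine Langevin signals: exact scaling in the inertial and intermediate dissipative ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exit-time moments (Inverse Structure Functions) of the sequential multiaffine signals used to mimic turbulence are computed rigorously. The multifractal inversion formula is proved with matching upper and lower bounds, including its conjectured truncation at $h_{max}=1/2$. The truncation is a phase transition: the power law in the threshold $\delta$ acquires a factor $|\ln\delta|^{-1/2}$ at a critical order and $|\ln\delta|^{-3/2}$ above it. For the smoothed signal, the logarithmic data collapse is proved and the limiting curve is found. The dissipative exponents obey a second inversion formula. High orders have an Intermediate Dissipative Range of a new kind, which can be infinitely long although the cut-off does not fluctuate.

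---

In fully developed turbulence, energy reaches the viscous scales through an intermittent cascade. The usual probes of the cascade are the structure functions, $\langle|v(t+r)-v(t)|^q\rangle\sim r^{\zeta(q)}$. The multifractal model explains the curvature of $\zeta(q)$ by letting increments scale as $r^h$ with probability $r^{3-D(h)}$ [1]. In this model viscosity takes over at a scale which depends on $h$ [2]. The inertial and dissipative power laws are then separated by an Intermediate Dissipative Range (IDR), where data at different Reynolds numbers collapse in logarithmic variables [3,4].

Biferale, Cencini, Vergni and Vulpiani [5] proposed to look for the IDR in the Inverse Structure Functions (see also Jensen [6]),
$$\Sigma_p(\delta)=\langle\tau^p\rangle,\qquad \tau=\inf\{t>0:|v(t)-v(0)|\ge\delta\},\tag{1}$$
where the average is the stationary one. They argued that in the inertial range $\Sigma_p\sim\delta^{\chi(p)}$, with
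$$\chi(p)=\min_{0<h\le h_{max}}\frac{p+3-D(h)}{h}.\tag{2}$$
At smaller thresholds they replaced the minimizing $h$ by a function of $\ln\delta/\ln Re$, which gives a pseudo-algebraic law. They tested (2) and the data collapse numerically on the signal of Ref. [7], built from Langevin processes, using a running average to imitate viscosity. The agreement required imposing $h_{max}=1/2$, and they pointed out that no proof was available on the laminar side of the spectrum.

Formula (2) was later recast, still heuristically for velocity signals, as a duality between direct and inverse exponents [8,9]. Laboratory data have not given it clear support [10–12]. Proofs exist for inverses of multifractal measures, that is, for monotone signals [13,14], and moments of the inverse of Gaussian multiplicative chaos are estimated in [15]. For differentiable signals without intermittency, Ref. [16] found that the zeros of the derivative control the orders $p>1$ and produce a bifractal law. We know of no published proof of (2) for a stationary multiaffine signal, and of no exact computation of its collapse curve.

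In this letter we solve both problems for a class of signals containing the Langevin construction. We begin with the definition of the signal. We then determine $\Sigma_p$ in the inertial range up to constant factors, and next obtain the whole collapse curve of the smoothed signal. We close with the consequences for detecting the IDR and with some open problems.

Let us first define the signal. Fix $\lambda>1$, put $\ell_n=\lambda^{-n}$ and, following [7], set
$$v(t)=\sum_{n\ge1}A_n(t)\,g_n(t/\ell_n),\qquad A_n(t)=\prod_{j=1}^n w_j(t/\ell_j).\tag{3}$$
The $g_n$ and $w_j$ are mutually independent copies of two continuous stationary processes $g$ and $w$. The Kolmogorov factor $\lambda^{-1/3}$ is included in $w$, and we call $(g_n,w_n)$ the $n$th shell. Define
$$\varphi(q)=\log_\lambda\langle w^{-q}\rangle,\qquad \zeta(q)=-\varphi(-q),\qquad I(h)\equiv3-D(h)=\sup_q\,[qh-\varphi(q)].$$
We make three assumptions, for some $0<\beta<1$.

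(i) $g$ is centred and Gaussian. Its spectral density lies between two positive multiples of $(1+|\omega|)^{-1-2\beta}$.

(ii) $w$ takes values in $[a,b]$, with $a>0$. Its values at finitely many times become independent, in law, as all the time separations diverge. For $k\ge1$ and $r\le2$,
$$\Big\langle\sup_{0\le t\le r}|w(t)-w(0)|^k\,\Big|\,w(0)\Big\rangle\le C_k\,r^{k\beta}.\tag{4}$$

(iii) $\zeta(q)>1$ for some $q>0$, the typical exponent $h_0=\varphi'(0)$ is less than $\beta$, and $P(w<\lambda^{-\beta})>0$.

The Langevin case is $\beta=1/2$. There $g$ is an Ornstein–Uhlenbeck process. For $w$ one may take any ergodic nondegenerate diffusion confined to $[a,b]$, with bounded noise amplitude and with drift bounded by a multiple of the inverse distance to the walls. To check (4), note that all but $2\sqrt r$ of any displacement takes place at distance at least $\sqrt r$ from the walls. There the drift contributes $O(\sqrt r)$, and what remains is a martingale with bounded variance rate.

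By (iii) there is a unique $q_c>0$ with $\varphi'(q_c)=\beta$. Put $p_c=\varphi(q_c)$ and $p_-=-\sup\zeta$, and let
$$\Phi(q)=\max_{h\le\beta}\,[qh-I(h)]=\begin{cases}\varphi(q),&q\le q_c,\\ p_c+\beta(q-q_c),&q\ge q_c.\end{cases}\tag{5}$$
For $p>p_-$ the equation $\Phi(\chi)=p$ has one root with $\Phi'(\chi)>0$. Since $I(h)\ge\chi h-p$ for $h\le\beta$, with equality at $h=\Phi'(\chi)$, this root is the exponent (2) with $h_{max}=\beta$.

Below, $c$ and $C$ are positive constants independent of the threshold and of the scales. The sign $\asymp$ means that the ratio of the two sides lies between two such constants.

**Result 1.** *Let $L=\ln(1/\delta)$ and let $\chi$ be given by (2) with $h_{max}=\beta$. As $\delta\to0$,*
$$\Sigma_p(\delta)\asymp\delta^{\chi(p)}\times\begin{cases}1,&p_-<p<p_c,\\ L^{-1/2},&p=p_c,\\ L^{-3/2},&p>p_c.\end{cases}\tag{6}$$

The transition arises because large eddies are themselves rough. Write $A_n=A_n(0)$ and $A_0=1$. Over a time $\ell_m$, a shell $n\le m$ changes the signal by about $A_n\ell_{m-n}^\beta$. A quiet interval therefore constrains the whole history of the cascade, through the quantities
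$$B_m=\max_{0\le n\le m}A_n\ell_{m-n}^\beta,\qquad \tilde B_m=\sum_{n=0}^mA_n\ell_{m-n}^\beta.\tag{7}$$

Let us make this precise, starting from an upper bound on the oscillation. Let $\langle\cdot\rangle_m$ and $P_m$ denote conditioning on $w_1(0),\dots,w_m(0)$. Let "osc" mean maximum minus minimum over $0\le t\le2\ell_m$, and put $\omega_m=\operatorname{osc}v$. With extrema over the same window, define
$$\Gamma_m=\prod_{j\le m}\frac{\max w_j(t/\ell_j)}{\min w_j(t/\ell_j)}.$$
On this window $A_n/\Gamma_m\le A_n(t)\le\Gamma_mA_n$ for $n\le m$. By independence and (4), for every $k$,
$$\langle\Gamma_m^k\rangle_m\le\prod_{j\le m}\big(1+C_k\ell_{m-j}^\beta\big)\le C_k'.\tag{8}$$

Cover $[0,2]$ by $O(\lambda^n)$ windows of length $2\ell_n$. By (8), the supremum on $[0,2]$ of the modulus of the $n$th term in (3) has $k$th moment at most $C\ell_n^{\zeta(k)-1}$. So the series converges locally uniformly, and $\sup_{[0,2]}|v|$ has a finite $k$th moment whenever $\zeta(k')>1$ for some $k'\ge k$. Call such $k>0$ admissible. They include $k=1$ and every $k$ with $\zeta'(k)>0$.

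Now split $v(t)=v_m(t)+A_m(t)\tilde v(t/\ell_m)$. Here $v_m$ is the sum of the first $m$ terms, and $\tilde v$ is a copy of $v$ independent of the first $m$ shells. The $n$th term of $v_m$ oscillates by at most
$$C\,\Gamma_mA_n\Big[\operatorname{osc}g_n(t/\ell_n)+|g_n(0)|\sum_{j\le n}\operatorname{osc}w_j(t/\ell_j)\Big].$$
By (i) and Kolmogorov's continuity estimate, $g$ satisfies the unconditional form of (4). The bracket thus has conditional $L^k$ norm $O(\ell_{m-n}^\beta)$. The inequalities of Hölder and Minkowski give
$$\langle(\operatorname{osc}v_m)^k\rangle_m\le C_k\tilde B_m^k\quad(\text{all }k),\qquad \langle\omega_m^k\rangle_m\le C_k\tilde B_m^k\quad(k\text{ admissible}).\tag{9}$$
Fix $\beta'$ with $h_0<\beta'<\beta$. Since $\zeta(k)\le h_0k$, we also get, for admissible $k$,
$$\tilde B_m\le C\max_{n\le m}A_n\ell_{m-n}^{\beta'},\qquad \langle\omega_m^k\rangle\le C\ell_m^{\zeta(k)}.\tag{10}$$

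For a lower bound on the oscillation we extract independent variables from a single shell. Take a smooth bump $0\le f\le1$, supported in $(0,1)$ and equal to 1 on the plateau $[1/3,2/3]$. Let $f_1,\dots,f_N$ be its rescaled copies on $N$ consecutive intervals of length $d\le\ell_n$. Then, in law,
$$g_n(t/\ell_n)=g^*(t)+c\,(d/\ell_n)^\beta\sum_{i=1}^N\xi_if_i(t).\tag{11}$$
The $\xi_i$ are standard Gaussians, independent of each other and of the Gaussian process $g^*$, and $c$ does not depend on $N$, $d$ or $n$.

To see this, use units with $\ell_n=1$. The function $y=d^\beta\sum y_if_i$ satisfies
$$\int|\hat y|^2(1+|\omega|)^{1+2\beta}d\omega\le C\sum y_i^2.$$
Indeed, rescaling reduces this to $d=1$, where the squared Sobolev $H^2$ norm dominates the integral. By (i) and Cauchy–Schwarz, every finite linear combination $\mathcal L$ of point values obeys $|\mathcal Ly|^2\le C\langle(\mathcal Lg)^2\rangle\sum y_i^2$. Optimizing over the $y_i$ shows that, for small $c$, the covariance of $g$ minus that of the last term in (11) is nonnegative definite. This difference defines $g^*$.

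Given the multipliers, choose $1\le n\le m$ with $A_n\ell_{m-n}^\beta\ge aB_m$. Tile $[0,\ell_m]$ with $k$ bumps in that shell, and condition on everything except the $\xi_i$. At the $k$ midpoints, the differences $v(t)-v(0)$ are independent Gaussians with standard deviation at least $c_kB_m/\Gamma_m$. By (8), for every $k$,
$$P_m(\tau>\ell_m)\le C_k\min\{1,(\delta/B_m)^k\}.\tag{12}$$
Likewise, bumps of width $\ell_1$ in the first shell give $P(\tau>N\ell_1)\le(C\delta)^N$. With (12) and Cauchy–Schwarz, this shows that times $\tau>\ell_1$ contribute $O(\delta^k)$ to positive moments, for every $k$. They contribute $O(1)$ to negative moments. Up to these errors,
$$\Sigma_p\asymp\sum_{m\ge1}\ell_m^pP(\tau>\ell_m)\quad(p>0),\qquad \Sigma_p\asymp\sum_{m\ge1}\ell_m^pP(\tau\le\ell_m)\quad(p<0).\tag{13}$$

Let us now evaluate these sums. For $p>0$ put $H(\delta)=\sum_{m\ge1}\ell_m^pP(B_m\le\delta)$, and define $\tilde H$ in the same way with $\tilde B_m$. By (9), $P_m(\tau>\ell_m)\ge1/2$ when $\tilde B_m\le c\delta$. Together with (12) this gives
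$$c\,\tilde H(c\delta)\le\Sigma_p(\delta)\le C_k\Big[\delta^k+\sum_{j\ge0}e^{-kj}H(e^j\delta)\Big].$$
The function $H$ is bounded and we may take $k>\chi$. It is thus enough to prove the upper bound in (6) for $H$ and the lower bound for $\tilde H$.

For either sign of $p$, set $q=\min(\chi,q_c)$. Let $Q$ be the law obtained by weighting each $w_j(0)$ with $w^{-q}/\langle w^{-q}\rangle$. For a function $X$ of the first $m$ of these variables,
$$\langle X\rangle=\ell_m^{-\varphi(q)}\langle A_m^qX\rangle_Q.\tag{14}$$
Under $Q$, $\ln A_m$ is a random walk with bounded steps and negative drift. Its mean number of visits to a unit interval is therefore bounded, uniformly in the interval and the starting point. We call this the visit bound.

The walk $S_m=\ln(A_m/\ell_m^\beta)$ has positive drift under $Q$ if $p<p_c$, and zero drift if $p\ge p_c$. In terms of it, $B_m=\ell_m^\beta\max_{n\le m}e^{S_n}$ and $\tilde B_m=\ell_m^\beta\sum_{n\le m}e^{S_n}$. Reversing the order of the first $m$ multipliers gives the identity in law
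$$(A_m,B_m,\tilde B_m)=(A_m,\,A_me^{D_m},\,A_mU_m),\qquad D_m=-\min_{0\le n\le m}S_n,\quad U_m=\sum_{n=0}^me^{-S_n}.\tag{15}$$

*Consider first $0<p<p_c$.* Since $B_m\ge A_m$, (14) and the visit bound give
$$H\le\sum_m\langle A_m^q;A_m\le\delta\rangle_Q\le C\delta^q,$$
where the semicolon restricts the average to an event. The drift of $S$ is positive, so $U_\infty<\infty$ almost surely under $Q$. Use (15) and keep only the first $m$ with $A_m\le\delta/U_\infty$. This gives $\tilde H\ge\langle(a\delta/U_\infty)^q\rangle_Q=c\delta^q$.

*For $p_-<p<0$,* choose an admissible $k>|q|$. By (9), (10), (14) and the visit bound,
$$\sum_m\ell_m^pP(\tau\le\ell_m)\le C\sum_{j,n\ge0}\ell_j^p\Big\langle A_n^q\min\{1,(A_n\ell_j^{\beta'}/\delta)^k\}\Big\rangle_Q\le C\delta^q\sum_{j\ge0}\ell_j^{\,p-\beta'q}.$$
The last sum converges because $p=\varphi(q)\ge h_0q>\beta'q$. Conversely, (12) gives $P_m(\tau\le\ell_m)\ge1/2$ when $A_m\ge C\delta$. Under $Q$ the sequence $A_m$ must visit $[C\delta,C\delta/a]$, so $\Sigma_p\ge c\delta^q$.

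For $p\ge p_c$ we use standard ballot estimates ([17]; [18], Appendix). For a centred walk with bounded nondegenerate steps, and for $\alpha,y\ge0$,
$$Q(D_m\le\alpha)\le\frac{C(1+\alpha)}{m^{1/2}},\qquad Q(D_m\le\alpha,\ y\le S_m+\alpha\le y+1)\le\frac{C(1+\alpha)(1+y)}{m^{3/2}}.\tag{16}$$
For large even $m$ one also has
$$Q(D_m=0)\ge c\,m^{-1/2},\qquad Q(D_m=0,\ S_m\le C)\ge c\,m^{-3/2}.\tag{17}$$
These estimates produce a trichotomy like (6) for the survival of branching processes in a random environment [19], and we borrow that mechanism.

Let $\gamma=1/2$ or $3/2$ be the exponent of one of the two events in (17). By (16) and the Markov property at time $n$, the average of $e^{-S_n}$ restricted to that event is at most $C(n+1)^{-3/2}(m-n+1)^{-\gamma}$. The sum over $n\le m$ is $O(m^{-\gamma})$, so $U_m$ has bounded mean conditionally on the event. Apply Markov's inequality, to the walk $S$ in the first case and to $-S$ in the second. For a large constant $R$ and large even $m$,
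$$Q(U_m\le R)\ge c\,m^{-1/2},\qquad Q\Big(\sum_{n\le m}e^{S_n}\le R,\ S_m\ge-R\Big)\ge c\,m^{-3/2}.\tag{18}$$
Let $m_0\asymp L$ be the first index with $\ell_{m_0}^\beta\le\delta$. Only $m\ge m_0$ contribute to $H$.

*At $p=p_c$,* use (15) and $D_m\ge D_{m_0}$, and apply the visit bound after time $m_0$. By (16),
$$H\le\sum_{m\ge m_0}\langle A_m^q;A_m\le\delta e^{-D_{m_0}}\rangle_Q\le C\delta^q\langle e^{-qD_{m_0}}\rangle_Q\le C\delta^qL^{-1/2}.$$
Since $A_{2m_0}\le\delta^2e^{S_{2m_0}}$, Chebyshev's inequality gives $Q(A_{2m_0}>\delta/R)=O(1/L)$. By (18), the event $\{U_{2m_0}\le R,\ A_{2m_0}\le\delta/R\}$ then has $Q$-probability at least $cL^{-1/2}$. On it, the first $m$ with $A_m\le\delta/R$ satisfies $A_mU_m\le\delta$ and $A_m\ge a\delta/R$. Hence $\tilde H\ge c\delta^qL^{-1/2}$.

*For $p>p_c$,* put $\alpha_m=\ln(\delta/\ell_m^\beta)$. By (14), and (16) applied to $-S$,
$$\ell_m^pP(B_m\le\delta)=\ell_m^{\beta\chi}\Big\langle e^{q_cS_m};\max_{n\le m}S_n\le\alpha_m\Big\rangle_Q\le C\delta^\chi m^{-3/2}(1+\alpha_m)e^{-(\chi-q_c)\alpha_m}.$$
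Summing over $m\ge m_0$ gives $H\le C\delta^\chi L^{-3/2}$. In $\tilde H$ keep only the first even $m$ with $R\ell_m^\beta\le\delta$. By (14) and (18), this term is at least $c\delta^\chi L^{-3/2}$. Result 1 is proved.

Let us now turn to the IDR. We smooth the signal on a fixed window $T$, which corresponds to $Re\sim T^{-4/3}$ [5]. Let $K\ge0$ be a step function of unit integral, supported in $[0,1]$, with jumps at $0=z_1<\dots<z_J=1$. The smoothed signal and its derivative are
$$u(t)=\int_0^1K(z)\,v(t+Tz)\,dz,\qquad Tu'(t)=\sum_{i=1}^Jc_i\,v(t+t_i),\tag{19}$$
where $t_i=Tz_i$, $c_i\ne0$ and $\sum c_i=0$. The running average of [5] has $J=2$.

From now on $\tau$ and $\Sigma_p$ refer to $u$. The data collapse of [3–5] is the existence of the limit
$$F_p(x)=\lim_{T\to0}\frac{\ln\Sigma_p(T^x)}{\ln T},\qquad x>0.\tag{20}$$
Power laws are straight pieces of $F_p$, and a pseudo-algebraic range is a curved piece.

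To describe $F_p$ we need the dissipative exponent $\kappa$. For $p\le1$ put $\kappa=p$. For $p>1$ let $\theta>0$ solve $p=1+J[\theta+\Phi(\theta)]$, and put
$$\kappa(p)=1+J\theta=\min_{0<h\le\beta}\frac{p+h+J\,[3-D(h)]}{1+h}.\tag{21}$$
The last equality follows from $I(h)\ge\theta h-\Phi(\theta)$, as for $\chi$. Because $\Phi'\le\beta<1$, we have $\kappa\le p<\chi$ for $p>0$, and $\chi<p$ for $p<0$.

The values $\theta=q_c/J$ and $\theta=q_c$ correspond to the orders
$$p_*=1+q_c+J\varphi(q_c/J),\qquad p_{**}=1+J(q_c+p_c).$$
We also set
$$\Lambda_q(x)=p-\Phi(q)+qx,\qquad \psi(q)=\beta q-\varphi(q),\qquad s_x=\frac{x-\beta}{1+\beta}.$$
In particular $\Lambda_\chi(x)=\chi x$.

**Result 2.** *The limit (20) exists for all $p>p_-$ and $x>0$. For $p_-<p<0$,*
$$F_p(x)=\max_{\chi\le q\le p}\Lambda_q(x).\tag{22}$$
*For $0<p\le p_*$,*
$$F_p(x)=\min\{\chi x,\ \Lambda_\kappa(x)\}.\tag{23}$$
*For $p>p_*$ one has $F_p(x)=\chi x$ if $x\le\beta$, while for $x\ge\beta$*
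$$F_p(x)=p+(p+\beta)s_x+\max_{q_c/J\le\vartheta\le\min(\theta,q_c)}\big[\psi(J\vartheta)+Js_x\,\psi(\vartheta)\big].\tag{24}$$

Let us discuss these formulas before proving them (see also Table I). Transposed to a fixed window, the saddle-point argument of [5] sets $h=x$ and gives the curve $p+I(x)$. By (22) this multiscaling is exact for negative orders, in the range $\varphi'(\chi)<x<\varphi'(p)$.

Formula (24) describes a different IDR. The unconstrained maximum is attained where
$$\varphi'(J\vartheta)-\beta=s_x\,[\beta-\varphi'(\vartheta)].\tag{25}$$
As $x$ grows from $\beta$ to infinity, this $\vartheta$ increases strictly from $q_c/J$ to $q_c$. The slope $F_p'=[p+\beta+J\psi(\vartheta)]/(1+\beta)$ increases with it. For $p<p_{**}$ the curved piece ends at the point $x_p$ where $\vartheta=\theta$, and the slope is $\kappa$ afterwards. For $p\ge p_{**}$ it never ends, and the slope only tends to $\kappa$.

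The origin of (21) and (24) can be read from (19). For $p>1$, long exit times come from zeros of $u'$, as in [16]. Indeed (21) reduces to the bifractal law of that paper when $h$ takes a single value. But $u'$ stays small only if $v$ is quiet at all $J$ points $t_i$. The cascades at these points share the shells above the scale $T$ and become independent below it, which explains the factor $J$. At high orders it pays to lower the shared amplitude even beyond $h=\beta$. The best division between shared and separate shells depends on the threshold, and this bends the curve.

We now prove Result 2. Define $M$ by $\ell_{M+1}<T\le\ell_M$. Let $\Omega_m=\sup_{0\le t\le\ell_m}|u(t)-u(0)|$, so that $\tau>\ell_m$ means $\Omega_m<\delta=T^x$. By (19),
$$\Omega_m\le\omega_m\quad(m\le M),\qquad \Omega_m\le C(\ell_m/T)\,\omega_M\quad(m>M).\tag{26}$$
For $m>M$ write $\ell_m=T^{1+s}$ and $\eta=\delta T/\ell_m=T^{x-s}$.

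Define $A_n^i$ like $A_n$, but with $w_j(t_i/\ell_j)$ in place of $w_j(0)$ for $j>M$. Form $B_m^i$ from the $A_n^i$ as in (7). These quantities differ by at most a factor $\Gamma_M$ from the $A_n$ and $B_m$ of the signal restarted at $t_i$. By stationarity, (8) and (9) apply to that signal.

An event will be called negligible if its probability is $O(T^k)$ for every $k$. Factors $T^{O(\epsilon)}$ with arbitrarily small $\epsilon$ may be ignored, both in $\Sigma_p$ and in $\delta$, since $\Sigma_p$ is monotone and the claimed $F_p$ is continuous.

We need the analogues of (12). For every $N$ and $\rho>0$,
$$P(\Omega_m\le\rho B_m)\le C_N\rho^N\quad(m\le M),\qquad P\Big(\Omega_m\le\rho\,\frac{\ell_m}{T}B_m^i\Big)\le C_N\rho^N\quad(m>M).\tag{27}$$
If $\ell_m\ge3(N+1)T$, divide $[0,\ell_m]$ into $N+1$ equal parts and put bumps in the last $N$. Each plateau contains a whole filter window, so the proof of (12) applies.

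If $\ell_m$ is smaller than all the gaps between the $t_i$, tile $[t_i,t_i+\ell_m]$ with $N$ bumps in the shell that dominates $B_m^i$. By (19), each of the $N$ successive increments of $u$ on $[0,\ell_m]$ contains exactly one of the $\xi$'s. Its coefficient is at least $c_N(\ell_m/T)B_m^i$ in modulus, up to factors $\Gamma$ controlled by (8). For the boundedly many remaining $m$, shorten the time interval until this second argument applies. This changes the $B$'s by bounded factors and proves (27).

A single bump of width $t_2$, with plateau $[0,t_2/3]$, gives a further bound. Place it in the shell that dominates $B_M$, and consider $u(t)-u(0)$ at $t=\min(\ell_m,t_2/3)$. Only the term $i=1$ of (19) feels the bump, so for $m>M$
$$P(\Omega_m<\delta\mid\text{all multipliers})\le C\,\Gamma_M\,\eta/B_M.\tag{28}$$

Bumps in the first shell now give $P(\tau>(N+1)\ell_1)\le(C\delta)^N$, so (13) remains valid. For $p>0$, the terms with $m>YM$ add up to $O(T^{pY})$, and the constant $Y$ is arbitrary. Only $O(\ln1/T)$ terms remain, so it suffices to find the largest.

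*Let us bound $\Sigma_p$ from above for $p>0$.* By (27) and (28), up to negligible events and a factor $T^{-\epsilon}$ in $\delta$, the probability $P(\tau>\ell_m)$ is at most
$$P(B_m\le\delta)\quad(m\le M),\qquad \Big\langle\min(1,\eta/B_M);\ \max_iB_m^i\le\eta\Big\rangle\quad(m>M).\tag{29}$$
We shall use two moment estimates:
$$\langle A_m^{-q'}B_m^{q'-q}\rangle\le\ell_m^{-\Phi(q)},\qquad \Big\langle\prod_i(A_m^i/A_M)^{-\vartheta}\Big\rangle=T^{-Js\varphi(\vartheta)+o(1)}.\tag{30}$$
The first holds for $0\le q'\le\min(q,q_c)$, because $B_m\ge\max(A_m,\ell_m^\beta)$. The second follows from (ii), because the times $t_i/\ell_j$ separate as $j-M\to\infty$. It is uniform for $M<m\le YM$, and the product in it is independent of the first $M$ shells.

By Markov's inequality and (30), every term of (13) with $m\le M$ is at most $\delta^\chi$. If $x>\beta$ the first probability in (29) vanishes, since $B_m\ge T^\beta$.

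For $m>M$ and $p\le1$, use $\min(1,\eta/B_M)\le(\eta/B_M)^p$. This bounds the term by $T^{\Lambda_p(x)}$. For $p>1$, bound the second expression in (29) by
$$\eta^{1+J\vartheta}\Big\langle B_M^{-1}\prod_i(A_m^i)^{-\vartheta}\Big\rangle.\tag{31}$$
If $p\le p_*$, take $\vartheta=\theta$, and use (30) with $q'=J\theta\le q_c$ and $q=\kappa$. The exponent of $T$ in the resulting bound on the term is
$$p(1+s)+\kappa(x-s)-\Phi(\kappa)-Js\varphi(\theta)=\Lambda_\kappa(x).$$
This gives one half of (23).

If $p>p_*$, take any $\vartheta$ allowed in (24), and use $B_M\ge T^\beta$ in (31). The exponent becomes
$$E(s,\vartheta)=p-\beta-\varphi(J\vartheta)+(1+J\vartheta)x+s\,[p-1-J\vartheta-J\varphi(\vartheta)].\tag{32}$$
The bracket is nonnegative, and it vanishes if $\vartheta=\theta$. For $x\le\beta$ we have
$$E(s,q_c/J)\ge E(0,q_c/J)=\chi x+(\chi-1-q_c)(\beta-x)\ge\chi x,$$
because $\chi>\kappa>1+q_c$. For $x>\beta$, the event in (29) requires $\ell_m^\beta\le\eta$, that is, $s\ge s_x$. Thus $E(s,\vartheta)\ge E(s_x,\vartheta)$, and the maximum of $E(s_x,\vartheta)$ over $\vartheta$ is the right side of (24).

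*Let us next construct events that attain these bounds.* Choose $s\ge0$, $h_1=\varphi'(q_1)$ and $h_2=\varphi'(q_2)\in(0,\beta]$, and take $m>M$ with $\ell_m\asymp T^{1+s}$. Let $\mathcal E$ be the event that all the $A_n^i$ lie within factors $T^{\pm\epsilon}$ of the profile
$$\ell_n^{h_1}\quad(n\le M),\qquad T^{h_1}(\ell_n/T)^{h_2}\quad(M<n\le m).$$
Weight the law of $w_j$ by $w_j(0)^{-q_1}$ for $j\le M$, and by $\prod_iw_j(t_i/\ell_j)^{-q_2}$ for $M<j\le m$. Each $-\log_\lambda A_n^i$ still has independent bounded steps. Their means equal $h_1$ in the first range and, by (ii), tend to $h_2$ in the second. By Kolmogorov's maximal inequality, the weighted probability of $\mathcal E$ tends to one. Removing the weights gives
$$P(\mathcal E)\ge T^{I(h_1)+JsI(h_2)+O(\epsilon)}.\tag{33}$$

Insert the splitting $v=v_m+A_m\tilde v$ into (19). By (8), (9) and $\tilde B_m\le(m+1)B_m$, outside a negligible event
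$$\frac{T}{\ell_m}\,\Omega_m\le|G|+T^{-\epsilon}(1+Z)\max_iB_m^i,\qquad G=\sum_ic_iv_m(t_i).$$
Here $Z$ is the maximum of $|\tilde v(t/\ell_m)|$ over the $J$ intervals $[t_i,t_i+\ell_m]$. It is independent of the first $m$ shells, and $P(Z\le C)\ge1/2$.

Given the multipliers, $G$ is a centred Gaussian. So $G=\sigma\xi$, where $\sigma$ is a function of the multipliers and $\xi$ is a standard Gaussian independent of them and of $Z$. Since $\sum c_i=0$, the first $M$ shells contribute at most $C\operatorname{osc}v_M$ to $|G|$. Each later shell adds at most $C\sum_iA_n(t_i)$ to $\sigma$. Using (9) again, on $\mathcal E$ and outside a negligible event,
$$\sigma\le T^{\min(h_1,\beta)-O(\epsilon)},\qquad B_m^i\le T^{\min\{\beta(1+s),\,h_1+sh_2\}-O(\epsilon)}.$$

Suppose now that
$$x-s\le\min\{\beta(1+s),\ h_1+sh_2\},\tag{34}$$
and put $\Delta=\max\{0,\,x-s-\min(h_1,\beta)\}$. The independent events $\mathcal E$, $\{Z\le C\}$ and $\{|\xi|\le T^\Delta\}$ then force $\Omega_m\le T^{x-O(\epsilon)}$, apart from a negligible event. The exponent of $\Sigma_p$ is therefore at most
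$$p(1+s)+I(h_1)+JsI(h_2)+\Delta.\tag{35}$$

The same weighting can be stopped at $m\le M$. If $x\le h_1=\Phi'(\chi)$, choose $\ell_m\asymp T^{x/h_1}$ and use (9) and (26). The exponent is at most $(x/h_1)[p+I(h_1)]=\chi x$. This settles the case $p>p_*$, $x\le\beta$.

For $0<p\le p_*$ and $x\ge h_1=\Phi'(\kappa)$, choose
$$h_2=h_0,\ \ s=x-h_1\quad(p\le1),\qquad h_2=\varphi'(\theta),\ \ s=\frac{x-h_1}{1+h_2}\quad(p>1).$$
In both cases (34) holds, and (35) equals $p+I(h_1)+\kappa(x-h_1)=\Lambda_\kappa(x)$. Now $\partial_q\Lambda_q=x-\Phi'(q)$. Hence $\chi x$ is the smaller entry in (23) for $x\le\Phi'(\kappa)$, and $\Lambda_\kappa$ is the smaller one for $x\ge\Phi'(\chi)$. In between, both constructions are available. This proves (23).

For $p>p_*$ and $x>\beta$, let $\vartheta$ be the maximizer in (24), and take
$$h_1=\varphi'(J\vartheta)>\beta,\qquad h_2=\varphi'(\vartheta)<\beta,\qquad s=\frac{x-h_1}{1+h_2}.$$
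If (25) holds, then $s=s_x$. Otherwise $\vartheta=\theta$ and the left side of (25) is the smaller one, which gives $s>s_x$. In both cases (34) holds and (35) equals $E(s,\vartheta)$. This in turn equals $E(s_x,\vartheta)$, because either $s=s_x$ or the bracket in (32) vanishes. This proves (24).

*It remains to treat $p<0$.* For $\chi<q<p$, apply Markov's inequality of order $|q|$ with (10) and (26). The terms of (13) are at most $C\delta^q\ell_m^{p-\varphi(q)}$ for $m\le M$, and at most $CT^{\Lambda_q(x)}(\ell_m/T)^{p-q}$ for $m>M$. Both bounds decrease geometrically away from $m=M$, so $\Sigma_p\le CT^{\Lambda_q(x)}$.

For the converse, use $\Sigma_p\ge\ell_m^pP(\Omega_m\ge\delta)$, and impose the profile $\ell_n^{h_1}$ only for $n\le\min(m,M)$. The choices are:

- for $x\le\varphi'(\chi)$, take $h_1=\varphi'(\chi)$ and $\ell_m\asymp T^{x/h_1}$;
- for $\varphi'(\chi)\le x\le\varphi'(p)$, take $h_1=x$ and $m=M$;
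- for $x>\varphi'(p)$, take $h_1=\varphi'(p)$ and $s=x-h_1$.

Given the profile, $\Omega_m\ge T^{x+O(\epsilon)}$ with probability tending to one. This follows from (27) in the first two cases and from (28) in the third. The resulting exponents are $\chi x$, $p+I(x)$ and $\Lambda_p(x)$, which are the three branches of (22). Result 2 is proved.

Let us collect what has been established. First, the inversion formula holds for the Langevin signal, and the value $h_{max}=1/2$ used in [5] is exact. From $p_c$ on, however, $\Sigma_p$ is not a pure power law. The exponents $1/2$ and $3/2$ of the logarithms are the same for the whole class. In contrast, $h_{max}$ equals the roughness $\beta$ of a single shell, which can be changed without changing the multipliers or $D(h)$. Within this class, that gives a negative answer to the question raised in [5] about the universality of $h_{max}$.

Second, the collapse observed in [5] for the smoothed signal is now a theorem, and the curve is known. Neither the collapse nor the curvature needs a fluctuating cut-off, since the window here is the same everywhere. Taken alone, they cannot demonstrate such fluctuations in experimental data. The curve is the same for all step filters when $p\le1$. For $p>1$ it depends on $J$, and the dissipative law $\Sigma_p\sim\delta^p$ assumed in [5] is replaced by the multifractal exponents (21).

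For orientation only, take $\beta=1/2$ and $J=2$, and replace $\varphi$ by the parabola that satisfies $\zeta(3)=1$ and gives the value $\chi(1)=2.32$ tabulated in [5]. Then $p_c\approx1.35$, $p_*\approx5.3$ and $p_{**}\approx9.8$. On this estimate, four of the five orders in that table lie in the regime with the factor $L^{-3/2}$.

Several problems remain. Our results concern synthetic signals and do not decide how the cut-off behaves in Navier–Stokes turbulence. Result 2 gives exponents only. It does not resolve logarithmic factors, such as the one expected at $p=1$ [16], which may round the corner in (23) at accessible Reynolds numbers. Smooth shells and smooth filters are not covered, because the lower bounds on the oscillation use the roughness of $g$ and the jumps of $K$. Finally, (22) suggests that negative orders, where the curved range traces $D(h)$ directly, are a good place to compare competing models of the viscous cut-off.

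**Table I.** Shape of the collapse curve $F_p(x)$. Its slope at small $x$ is always $\chi(p)$.

| Order | Curved range | Slope as $x\to\infty$ |
|---|---|---|
| $p_-<p<0$ | $\varphi'(\chi)<x<\varphi'(p)$ | $p$ |
| $0<p\le1$ | none | $p$ |
| $1<p\le p_*$ | none | $\kappa(p)<p$ |
| $p_*<p<p_{**}$ | $\beta<x<x_p$ | $\kappa(p)<p$ |
| $p\ge p_{**}$ | all $x>\beta$ | $[p+\beta+JI(\beta)]/(1+\beta)$ |

---

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] G. Paladin and A. Vulpiani, Phys. Rev. A **35**, 1971 (1987).

[3] U. Frisch and M. Vergassola, Europhys. Lett. **14**, 439 (1991).

[4] M. H. Jensen, G. Paladin and A. Vulpiani, Phys. Rev. Lett. **67**, 208 (1991).

[5] L. Biferale, M. Cencini, D. Vergni and A. Vulpiani, Phys. Rev. E **60**, R6295 (1999), chao-dyn/9904029.

[6] M. H. Jensen, Phys. Rev. Lett. **83**, 76 (1999).

[7] L. Biferale, G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, Phys. Rev. E **57**, R6261 (1998), chao-dyn/9711006.

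[8] S. Roux and M. H. Jensen, Phys. Rev. E **69**, 016309 (2004), nlin/0308019.

[9] F. G. Schmitt, Phys. Lett. A **342**, 448 (2005), physics/0505155.

[10] S. Beaulac and L. Mydlarski, Phys. Fluids **16**, 2126 (2004).

[11] B. R. Pearson and W. van de Water, Phys. Rev. E **71**, 036303 (2005).

[12] W.-X. Zhou, D. Sornette and W.-K. Yuan, Physica D **214**, 55 (2006), physics/0503142.

[13] B. B. Mandelbrot and R. H. Riedi, Adv. Appl. Math. **18**, 50 (1997); R. H. Riedi and B. B. Mandelbrot, Adv. Appl. Math. **19**, 332 (1997).

[14] J. Barral and S. Seuret, Ergodic Theory Dynam. Systems **29**, 1075 (2009); Z. Yuan, arXiv:1701.05734.

[15] I. Binder and T. Kojar, arXiv:2305.00360.

[16] L. Biferale, M. Cencini, A. Lanotte, D. Vergni and A. Vulpiani, Phys. Rev. Lett. **87**, 124501 (2001), nlin/0101013.

[17] M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976).

[18] E. Aïdékon and Z. Shi, Period. Math. Hungar. **61**, 43 (2010), arXiv:1006.1266. We use Eqs. (A.2) and (A.3) and Lemmas A.1 and A.3 of the arXiv version.

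[19] Y. Guivarc'h and Q. Liu, C. R. Acad. Sci. Paris Sér. I **332**, 339 (2001); J. Geiger, G. Kersting and V. A. Vatutin, Ann. Inst. H. Poincaré Probab. Statist. **39**, 593 (2003).
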